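# Minimax rates for sparse index volatility models under finite moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Na and Kolar estimate the $s$-sparse variance indices of an index volatility model at the rate $s\sqrt{\log d/n}$, using the second-order Stein identity. They leave open whether $\sqrt{s\log d/n}$ is attainable under finite moments. We show that the minimax rate for $v$ indices is $\sqrt{\kappa s(v+\log(ed/s))/n}$, where $\kappa\le s$ is a directional moment of the score. A polynomial-time estimator attains this rate when $n\gtrsim s^2\log(ed/s)$, without estimating the mean link. For independent covariates $\kappa$ is bounded, so the known rate improves by a factor of at least $\sqrt s$. For general dependent covariates, no estimator can remove that factor.

## 1. Setting and previous results

We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. For $d\times v$ matrices with orthonormal columns, put
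$$\operatorname{dist}(G,G')=|GG^\top-G'G'^\top|.$$
This dominates the loss $\inf_O|G-G'O|$ over orthogonal $O$ used in [1].

We observe $n$ independent copies of $(x,y)\in\mathbb R^d\times\mathbb R$. The density $p$ of $x$ is known, with scores $S=-\nabla p/p$ and $H=\nabla^2p/p$. Fix $M\ge1$ and $v\le s\le d$.

**(A1) Model.** We have
$$\mathbb E[y\mid x]=f(\beta^\top x),\qquad \operatorname{Var}(y\mid x)=V(x)=g^2(G^\top x).$$
The links are unknown, and $f$ is $M$-Lipschitz. The unit vector $\beta$ is $s$-sparse. The $d\times v$ matrix $G$ has orthonormal columns and at most $s$ nonzero rows.

**(A2) Moments.** The norms $\|y\|_6$, $\|S_j\|_6$, $\|H_{jl}\|_6$ and $\|u^\top x\|_6$ are at most $M$, for all $j,l$ and all unit $u$.

**(A3) Stein identities.** We have $\mathbb ES=0$, $\mathbb EH=0$, and
$$\mathbb E[yS]=\nu\beta,\qquad U:=\mathbb E[VH]=G\Lambda G^\top,$$
where $|\nu|\ge1/M$ and the singular values of $\Lambda$ are at least $\mu>0$.

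This covers the model $y=f(\beta^\top x)+g(G^\top x)\epsilon$ of Na and Kolar [1], under their moment assumption. Stein's identities give (A3) with $\nu=\mathbb Ef'$ and $\Lambda=\mathbb E\nabla^2(g^2)$. Their estimator of $\beta$ also needs $\nu\ne0$. Unlike [1], we need neither independent noise nor a definite $\Lambda$. If each column of $G$ is $s_0$-sparse, then $G$ has at most $vs_0$ nonzero rows.

**The best previous bounds.** Na and Kolar [1, §3.2 and §4] obtain an error of order
$$\frac s\mu\left(\sqrt{\frac{\log(d/\delta)}n}+\frac{e_n}{\delta}\right)\tag{1}$$
with probability $1-\delta$, for $n$ above an unspecified threshold. Here $e_n$ is the squared error of a nonparametric estimator of the mean. Their bound on $e_n$ uses a tail condition [1, Appendix A]. That condition fails whenever the mean index is supported on the whole line and $g$ is bounded away from zero.

For homoscedastic multiple index models with i.i.d. heavy-tailed covariates, Yang, Balasubramanian and Liu [2] obtain the rate $s\sqrt{\log d/n}$; see also [3]. They ask whether $\sqrt{s\log d/n}$ is attainable when $n\gtrsim s^2\log d$. Na and Kolar pose the corresponding problem for their model. They also ask whether $U$ can be estimated at that rate in restricted operator norm from entrywise moments alone.

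The faster rate is known in light-tailed problems, such as misspecified phase retrieval with Gaussian design [4] and sub-Gaussian sparse PCA [5, 6]. For heavy-tailed sparse PCA, the semidefinite estimators of [7] have rate $s\sqrt{\log(ed/s)/n}$. The first-order estimator of [1] has rate $\sqrt{s\log d/n}$, but requires $v=1$ and $\mathbb E(g^2)'\ne0$. I know of no improvement of (1), and of no lower bound for this model.

## 2. New results

Constants $C,C_0,c$ are positive and depend only on $M$. Let $\kappa\ge1$ satisfy
$$\|e_j^\top Hu\|_6\le M\sqrt\kappa\quad\text{for all }j\text{ and all }s\text{-sparse unit }u.\tag{2}$$
This is not an extra assumption: by (A2) and the triangle inequality, $\kappa=s$ always works. If $x$ has independent coordinates, as in [2] and in all the experiments of [1], one can take $\kappa\le C$ (Lemma 1). For Gaussian designs, $\kappa$ is bounded whenever the precision matrix has bounded operator norm, by (9) below.

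**Theorem 1 (upper bound).** Assume (A1)–(A3). Let $0<\delta<1$ and $q=\lceil\log(e^2d/(s\delta))\rceil$. Suppose
$$n\ge C_0\,s^2q/\min(\mu,1)^2.\tag{3}$$
With probability at least $1-\delta$, the estimator of Section 3 satisfies
$$\operatorname{dist}(\hat G,G)\le\frac C\mu\sqrt{\frac{\kappa s(v+q)}n}.\tag{4}$$
Its only tuning inputs are $s,v,\delta$. It runs in time polynomial in $n,d,1/\delta$.

For fixed $v$, (4) is never worse in order than (1). For bounded $\kappa$ it is better by a factor of at least $\sqrt s$. When $\mu\le1$, condition (3) is, up to constants, already needed for (1) to be informative.

**Theorem 2 (lower bound).** There are absolute constants $M_0,c>0$ with the following property. Let $\kappa,v$ be positive integers with $2\kappa v\le s\le d$, and let $0<\mu\le\kappa/v$. There are a Gaussian design and a finite family of models
$$y=x_1+g(G^\top x)\epsilon,\qquad \epsilon\sim N(0,1)\text{ independent of }x,$$
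satisfying (A1)–(A3) and (2) with $M=M_0$, such that for every $n$ and every estimator,
$$\max\ \mathbb P\left(\operatorname{dist}(\hat G,G)\ge c\min\left\{1,\frac1\mu\sqrt{\frac{\kappa s(v+\log(ed/s))}n}\right\}\right)\ge\frac14 .$$
The maximum is over the family.

For these parameters and fixed $\delta$, the two theorems match throughout the range (3). For fixed $v$, take $\kappa=\lfloor s/(2v)\rfloor$. It follows that under (A1)–(A3) alone the minimax rate is $\mu^{-1}s\sqrt{\log(ed/s)/n}$. In that generality, the extra $\sqrt s$ that [1] attributes to convex relaxation is a statistical barrier.

For independent coordinates we can also drop (3), at the price of an exhaustive search.

**Theorem 3 (all sample sizes).** Assume (A1)–(A3) and independent coordinates. Put $N=s(v+\log(ed/s))+\log(1/\delta)$. For every $n$ there are estimators such that, with probability at least $1-\delta$,
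$$|\hat U-U|\le C\sqrt{N/n},\qquad \operatorname{dist}(\hat G,G)\le\frac C\mu\sqrt{N/n}.$$

For fixed $\delta$ this matches Theorem 2 with $\kappa=1$, whose design is $N(0,I_d)$. Without sparsity it gives $\sqrt{dv/n}$, compared with $d\sqrt{\log d/n}$ in [1] for non-Gaussian designs.

The next result allows the scores to be estimated. Apart from centering, they need only be as accurate as the final rate.

**Theorem 4 (inexact scores).** Assume independent coordinates. Let $\tilde S_j$ and $\tilde H_{jj}$ be functions of $x_j$, fixed or computed from independent data. Suppose that for every $j$, each pair $(\tilde\phi,\phi)\in\{(\tilde S_j,S_j),(\tilde H_{jj},H_{jj})\}$ satisfies
$$\|\tilde\phi\|_6\le M,\qquad\|\tilde\phi-\phi\|_2\le M\sqrt{sq/n},\qquad|\mathbb E\tilde\phi|\le M\sqrt{q/n},$$
with expectations taken over $x$. Set $\tilde H_{jl}=\tilde S_j\tilde S_l$ for $j\ne l$. Then Theorem 1 holds, with $\kappa$ replaced by $1$, for the estimator that uses $\tilde S,\tilde H$.

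Finally, we obtain the rate asked for in [2].

**Corollary 5 (multiple index regression).** Let $x$ have independent coordinates, with $\mathbb ES=0$, $\mathbb EH=0$ and $\|y\|_6,\|S_j\|_3,\|H_{jj}\|_3\le M$. Suppose $\mathbb E[yH]=G\Lambda G^\top$, with $G$ and $\Lambda$ as above. Under (3), a polynomial-time estimator has error at most $C\mu^{-1}\sqrt{s(v+q)/n}$ with probability at least $1-\delta$.

**Method and credit.** An entrywise robust estimate of $U$ has errors that can add up along $G$. We therefore multiply the data by a rough estimate of $G$ first, and take medians afterwards. Refinement on a fresh sample appears in light-tailed settings in [4, 5]. Fitting a vector to directional medians of means follows Lugosi and Mendelson [8].

We remove the mean by differencing neighbouring responses, as in Rice [9], using the product form of [10]. Lemma 2 shows that this works along an estimated index, with an unbounded weight and no condition on the index density. The lower bound applies Fano's method to a design in which many sparse directions have small variance.

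## 3. The estimator

Put $K=2q+1$ and $m=3\lfloor n/(9K)\rfloor$. Form three disjoint samples, each consisting of $K$ blocks of $m$ observations. If $n\ge27q$, then $m\ge n/(18q)$. Ties are always broken by a fixed measurable rule.

**Differences.** Given a unit vector $\hat\beta$, sort a block by $\hat\beta^\top x_i$ and divide it into consecutive triples. Let $i',i''$ be the other two members of the triple containing $i$, in cyclic order. Define
$$r_i=(y_i-y_{i'})(y_i-y_{i''}),\qquad Z=\frac1m\sum_i r_iH(x_i).$$

**Median fit.** Let $\mathcal C$ be a closed subset of a Euclidean space. Call a finite set $\mathcal N$ *norming* for $\mathcal C$ if
$$\max_{u\in\mathcal N}\langle u,\Delta\rangle\ge|\Delta|/2\quad\text{for all }\Delta\in\mathcal C-\mathcal C.$$
The median fit of $W_1,\dots,W_K$ is a minimizer over $\theta\in\mathcal C$ of
$$\max_{u\in\mathcal N}\big|\operatorname{median}_b\langle u,W_b\rangle-\langle u,\theta\rangle\big|.$$
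A minimizer exists because the objective is continuous and coercive on $\mathcal C$.

For $\mathcal C=\mathbb R^a$ we use $\mathcal N_a=\{u\in a^{-1/2}\mathbb Z^a:|u|\le3/2\}$. Rounding to this grid moves a unit vector by at most $1/2$, so $\mathcal N_a$ is norming. The grid cubes centered at its points lie in the ball of radius 2. Comparing volumes gives $\#\mathcal N_a\le(2\sqrt{2\pi e})^a\le9^a$. The fit is a linear program, and for $a=1$ it is the ordinary median.

**Sparse median.** Let $T_k$ keep the $k$ rows of largest norm and set the others to zero. Given $K$ matrices with $\ell$ columns, split the columns into $\lceil\ell/q\rceil$ groups of size at most $q$. Apply the median fit to each row of each group, reassemble the matrix, and apply $T_k$. Call the result $\operatorname{SMed}_k$. Vectors are treated as one-column matrices.

**The algorithm.**

1. On the first sample, apply $\operatorname{SMed}_s$ to the block averages of $yS(x)$. Normalize the result to get $\hat\beta$, choosing any unit vector if the result is zero.
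2. On the second sample, apply $\operatorname{SMed}_{s^2}$ to the matrices $Z$, viewed as vectors in $\mathbb R^{d^2}$. Call the resulting $d\times d$ matrix $\bar U$. Let $Q$ consist of $v$ leading left singular vectors of $T_s(\bar U)$, chosen to vanish outside the $s$ retained rows.
3. On the third sample, apply $\operatorname{SMed}_s$ to the $d\times v$ matrices $ZQ$, obtaining $\hat\Theta$. Let $\hat G$ consist of its $v$ leading left singular vectors.

Each linear program has at most $2\cdot9^{\min(v,q)}$ constraints. This is polynomial in $d/\delta$, which proves the claim about running time.

## 4. Five lemmas

**Lemma 1.** Let $p\in\{3,6\}$. Suppose the coordinates of $x$ are independent, and $S_j,H_{jj}$ are centered with $L_p$ norms at most $M$. Then, for all vectors $u$ and matrices $A$,
$$\|u^\top S\|_p\le C|u|,\qquad \|\langle A,H\rangle\|_p\le C|A|.$$

*Proof.* For martingale differences $D_j$, the inequalities of Burkholder and Minkowski give
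$$\Big\|\sum_jD_j\Big\|_p^2\le C\sum_j\|D_j\|_p^2.$$
The functions $S_j$ and $H_{jj}$ depend only on $x_j$, and $H_{jl}=S_jS_l$ for $j\ne l$. Taking $D_j=u_jS_j$ proves the first bound. For the second, take
$$D_j=A_{jj}H_{jj}+S_j\sum_{l<j}(A_{jl}+A_{lj})S_l.$$
Independence and the first bound give $\|D_j\|_p^2\le C\sum_{l\le j}(A_{jl}^2+A_{lj}^2)$. Sum over $j$. ∎

**Lemma 2 (removing the mean).** Assume (A1) and (A2). Fix a unit vector $\hat\beta$ and let $\rho=\min_\pm|\hat\beta\pm\beta|$. For one block and every function $h$ of $x$ with $\|h\|_6<\infty$,
$$\Big\|\frac1m\sum_ir_ih(x_i)-\mathbb E[Vh]\Big\|_2\le32M^4\|h\|_6\,(m^{-1/2}+\rho^2).$$

*Proof.* Normalize $\|h\|_6=1$. Reflecting $f$ if necessary, assume $\rho=|\hat\beta-\beta|$. Write $f_i=f(\beta^\top x_i)$, $V_i=V(x_i)$ and $h_i=h(x_i)$.

The maps $i\mapsto i'$ and $i\mapsto i''$ are permutations that depend only on $X=(x_1,\dots,x_m)$. Given $X$ the responses are independent, so
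$$\mathbb E[r_i\mid X]=V_i+D_i,\qquad D_i=(f_i-f_{i'})(f_i-f_{i''}).$$
The error is therefore $I_1+I_2+I_3$, where
$$I_1=\frac1m\sum_i(r_i-\mathbb E[r_i\mid X])h_i,\quad I_2=\frac1m\sum_iV_ih_i-\mathbb E[Vh],\quad I_3=\frac1m\sum_iD_ih_i.$$

*The term $I_1$.* Cauchy–Schwarz and the permutation property give $\sum_i|r_i|^3\le64\sum_iy_i^6$. Different triples are independent given $X$. By Hölder's inequality,
$$\mathbb EI_1^2\le\frac3{m^2}\mathbb E\sum_ir_i^2h_i^2\le\frac3{m^2}\Big(\mathbb E\sum_i|r_i|^3\Big)^{2/3}\Big(\mathbb E\sum_ih_i^6\Big)^{1/3}\le\frac{48M^4}m.$$

*The term $I_2$.* Since $\|V\|_3\le\|y\|_6^2\le M^2$, we have $\|I_2\|_2\le M^2m^{-1/2}$.

*The term $I_3$.* Let $t_i=\hat\beta^\top x_i$, and let $w_i$ be the range of these values on the triple containing $i$. Put
$$z_i=\sum_{l\in\{i,i',i''\}}|(\beta-\hat\beta)^\top x_l|.$$
The Lipschitz property gives $|D_i|\le2M^2(w_i^2+z_i^2)$.

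The triples occupy non-overlapping intervals, so their ranges sum to at most $2\max_i|t_i|$. Hence $\sum_iw_i^2\le12\max_it_i^2$. Also $\|\max_i|t_i|\|_6\le Mm^{1/6}$ and $\|\max_i|h_i|\|_6\le m^{1/6}$. By Hölder's inequality,
$$\Big\|\frac1m\sum_iw_i^2|h_i|\Big\|_2\le\frac{12}m(Mm^{1/6})^2m^{1/6}=12M^2m^{-1/2}.$$

Next, $\sum_iz_i^6\le3^6\sum_i|(\beta-\hat\beta)^\top x_i|^6$. The inequalities of Jensen and Hölder give
$$\Big\|\frac1m\sum_iz_i^2|h_i|\Big\|_2^2\le\mathbb E\frac1m\sum_iz_i^4h_i^2\le\Big(\mathbb E\frac1m\sum_iz_i^6\Big)^{2/3}\le(3M\rho)^4.$$
Thus $\|I_3\|_2\le M^4(24m^{-1/2}+18\rho^2)$. Add the three bounds. ∎

**Lemma 3 (median fit).** Let $q\ge2$ be an integer and $K=2q+1$. Let $W_1,\dots,W_K$ be independent, let $\theta\in\mathcal C$, and let $\mathcal N$ be norming for $\mathcal C$. Suppose $\|\langle u,W_b-\theta\rangle\|_2\le\sigma$ for all $b$ and all $u\in\mathcal N$. Then the median fit satisfies
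$$\|\hat\theta-\theta\|_q\le12(\#\mathcal N)^{1/q}\sigma.$$

*Proof.* Put $\xi_u=\operatorname{median}_b\langle u,W_b-\theta\rangle$. If $|\xi_u|>t$, at least $q+1$ of the $K$ terms exceed $t$ in absolute value. So for $t\ge2\sigma$,
$$\mathbb P(|\xi_u|>t)\le2^K(\sigma/t)^{2q+2}\le(2\sigma/t)^{2q}.$$
Integration gives $\mathbb E|\xi_u|^q\le2(2\sigma)^q\le(3\sigma)^q$. Since $\theta$ is a competitor in the fit,
$$|\hat\theta-\theta|\le2\max_u\langle u,\hat\theta-\theta\rangle\le4\max_u|\xi_u|.$$
Now bound $\max_u|\xi_u|^q$ by $\sum_u|\xi_u|^q$. ∎

Write $|B|_{(k)}$ for the largest Frobenius norm of a set of $k$ rows of $B$.

**Lemma 4 (sparse median).** Let $\Theta\in\mathbb R^{D\times\ell}$ have at most $k$ nonzero rows, where $k\le D$.

(a) For every matrix $W$, $\ |T_k(W)-\Theta|\le3|W-\Theta|_{(k)}$.

(b) Take $q$ as in Theorem 1 and suppose $D/k\le(d/s)^2$. Let $B$ be deterministic. Let $W_1,\dots,W_K$ be independent, with
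$$\|e_j^\top(W_b-\Theta-B)u\|_2\le\sigma|u|\quad\text{for all }j,b,u.$$
Then, with probability at least $1-\delta/3$,
$$|\operatorname{SMed}_k-\Theta|\le C\sigma\sqrt{k\lceil\ell/q\rceil}+3|B|_{(k)}.$$

*Proof.* (a) Let $J$ be the union of the retained rows and the nonzero rows of $\Theta$. Let $W_J$ be $W$ with the other rows set to zero. Among matrices with at most $k$ nonzero rows, $T_k(W)$ is closest to $W_J$. Hence
$$|T_k(W)-\Theta|\le2|W_J-\Theta|\le2\sqrt2\,|W-\Theta|_{(k)}.$$

(b) Write the matrix of fits before thresholding as $\Theta+B+\xi$. By Lemma 3, the error in each row of each column group has $L_q$ norm at most $12\cdot9\cdot\frac32\sigma$. Minkowski's inequality in $L_{q/2}$ then gives, for every row,
$$\|\xi_j\|_q\le\tau:=162\,\sigma\sqrt{\lceil\ell/q\rceil}.$$
By Markov's inequality, $\sum_j|\xi_j|^q\le3D\tau^q/\delta$ with probability at least $1-\delta/3$. On this event,
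$$|\xi|_{(k)}\le k^{1/2-1/q}\Big(\sum_j|\xi_j|^q\Big)^{1/q}\le\sqrt k\,\tau\Big(\frac{3D}{k\delta}\Big)^{1/q}\le e^2\sqrt k\,\tau.$$
Apply (a). ∎

**Lemma 5.** Let $\Theta=GF$, where the $v$-th singular value of $F$ is at least $\lambda>0$. If $\hat G$ consists of $v$ leading left singular vectors of $\hat\Theta$, then $\operatorname{dist}(\hat G,G)\le3|\hat\Theta-\Theta|/\lambda$.

*Proof.* Let $\Pi=I-\hat G\hat G^\top$. The Eckart–Young theorem gives $|\Pi\hat\Theta|\le|\hat\Theta-\Theta|$. Therefore $\lambda|\Pi G|\le|\Pi\Theta|\le2|\hat\Theta-\Theta|$. Finally, $\operatorname{dist}(\hat G,G)=\sqrt2\,|\Pi G|$. ∎

## 5. Proofs of Theorem 1 and Corollary 5

Put $\varepsilon=\sqrt{q/n}$ and take $C_0\ge27$. Then $m^{-1/2}\le C\varepsilon$, and (3) gives
$$s\varepsilon\le C_0^{-1/2}\min(\mu,1)\le1.\tag{5}$$
The constants $C$ below do not depend on $C_0$. We use Lemma 4(b) three times with $B=0$, each time conditioning on the earlier samples. The total failure probability is at most $\delta$.

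**Step 1.** We have $\|yS_j\|_2\le M^2$. By Lemma 4, the first sparse median is within $C\sqrt s\,\varepsilon$ of $\nu\beta$. Normalization multiplies the error by at most $2/|\nu|\le2M$. This also holds if the sparse median is zero, since then the resulting bound is 2. Thus
$$\rho^2\le Cs\varepsilon^2\le C\varepsilon.$$
By Lemma 2, every block of the second and third samples satisfies
$$\Big\|\frac1m\sum_ir_ih(x_i)-\mathbb E[Vh]\Big\|_2\le C\varepsilon\|h\|_6\tag{6}$$
for every $h$ determined by the earlier samples.

**Step 2.** Take $h=H_{jl}$ in (6). The matrix $U$ has at most $s^2$ nonzero entries. Lemma 4(b), with $D=d^2$, $k=s^2$ and $\ell=1$, gives $|\bar U-U|\le Cs\varepsilon$. Lemmas 4(a) and 5 now give
$$\operatorname{dist}(Q,G)\le Cs\varepsilon/\mu\le1,$$
by (5), if $C_0$ is large enough. Hence $|(I-QQ^\top)G|^2\le1/2$. For every unit $u\in\mathbb R^v$,
$$|Q^\top Gu|^2=1-|(I-QQ^\top)Gu|^2\ge1/2.\tag{7}$$

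**Step 3.** Put $\Theta=UQ=G(\Lambda G^\top Q)$. It has at most $s$ nonzero rows. By (7), the singular values of $\Lambda G^\top Q$ are at least $\mu/\sqrt2$. In particular, $\Theta$ has exactly the column space of $G$, despite the error in $Q$.

For every $u\in\mathbb R^v$, the vector $Qu$ is $s$-sparse and has norm $|u|$. Apply (6) with $h=e_j^\top HQu$ and use (2):
$$\|e_j^\top(ZQ-\Theta)u\|_2\le C\varepsilon\sqrt\kappa\,|u|.$$
Lemma 4(b), with $D=d$, $k=s$ and $\ell=v$, gives
$$|\hat\Theta-\Theta|\le C\varepsilon\sqrt{\kappa s\lceil v/q\rceil}\le C\sqrt{\frac{\kappa s(v+q)}n}.\tag{8}$$
Lemma 5 completes the proof of Theorem 1. ∎

For Corollary 5, omit Step 1, and put $r_i=y_i$ and $U=\mathbb E[yH]$. Since $\|yh\|_2\le M\|h\|_3$, inequality (6) holds with $\mathbb E[yh]$ and $\|h\|_3$ in place of $\mathbb E[Vh]$ and $\|h\|_6$. Lemma 1 with $p=3$ gives $\|e_j^\top Hu\|_3\le C|u|$. Steps 2 and 3 then apply unchanged, with bounded $\kappa$. ∎

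## 6. Proof of Theorem 2

Constants in this section are absolute. Put
$$a=\lfloor s/(2\kappa)\rfloor\ge s/(4\kappa),\qquad \ell=\lfloor d/s\rfloor,\qquad D=v+a\ell.$$
Then $\kappa D\le d$ and $\kappa(v+a)\le s$.

**The design.** Choose $D$ disjoint sets of $\kappa$ coordinates. Let the columns of $A\in\mathbb R^{d\times D}$ be their normalized indicator vectors, so that $A^\top A=I_D$. Take
$$x\sim N(0,\Omega^{-1}),\qquad\Omega=I+(\kappa-1)AA^\top.$$
Then $I\preceq\Omega\preceq\kappa I$ and $\Omega_{jj}\le2$. Moreover $z=\sqrt\kappa\,A^\top x$ is standard Gaussian in $\mathbb R^D$.

For any centered Gaussian design, $S=\Omega x\sim N(0,\Omega)$ and $H=SS^\top-\Omega$. Therefore
$$\|e_j^\top Hu\|_6\le\|S_j\|_{12}\|u^\top S\|_{12}+|e_j^\top\Omega u|\le C\sqrt{\Omega_{jj}\,u^\top\Omega u}.\tag{9}$$
So (2), and the conditions on $x,S,H$ in (A2), hold with an absolute constant.

**A packing.** Divide the last $a\ell$ rows of a $D\times v$ matrix into $a$ groups of size $\ell$. In each group select one row, and fill it with entries $\pm(av)^{-1/2}$. Set all other entries to zero. Each resulting matrix $\Gamma$ has $|\Gamma|=1$.

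Fix one such matrix $\Gamma'$ and draw $\Gamma$ uniformly. Then
$$\mathbb P(\langle\Gamma,\Gamma'\rangle>1/2)\le\min\{e^{-av/8},\,2^a\ell^{-a/2}\}.$$
The first bound is Hoeffding's inequality for the signs. The second holds because the selected rows must agree in more than $a/2$ groups.

Take a maximal family with pairwise inner products at most $1/2$. Its members are at mutual distance at least 1. By maximality, every $\Gamma$ has inner product above $1/2$ with some member. So the size $J$ of the family satisfies $J\ge2$ and
$$\log J\ge\max\Big\{\frac{av}8,\frac a2\log\frac\ell4\Big\}\ge c\,\frac s\kappa\Big(v+\log\frac{ed}s\Big).\tag{10}$$
For the last step, use both terms when $\ell\ge16$ and the first term otherwise.

**The models.** Let $E$ consist of the first $v$ columns of $I_D$, and let $0<\theta\le1$. For $\Gamma$ in the family, put
$$F=E+\theta\Gamma,\qquad V_\Gamma(x)=1+\frac\mu2|F^\top A^\top x|^2=1+\frac\mu{2\kappa}|F^\top z|^2,$$
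and let $y=x_1+\sqrt{V_\Gamma(x)}\,\epsilon$. Let $G_\Gamma$ be an orthonormal basis of the column space of $AF$. It has at most $\kappa(v+a)\le s$ nonzero rows, and $V_\Gamma$ is a function of $G_\Gamma^\top x$.

Gaussian integration by parts gives $\mathbb E[yS]=e_1$ and $U=\mu AFF^\top A^\top$. Since $F^\top F=I+\theta^2\Gamma^\top\Gamma$, the $v$ nonzero eigenvalues of $U$ are at least $\mu$. Also
$$\|V_\Gamma\|_3\le1+C\mu(v+1)/\kappa\le C,$$
so $\|y\|_6\le C$. All the assumptions hold.

**Separation.** Let $\Gamma\ne\Gamma'$, and let $P,P'$ be the projections onto the column spaces of $F,F'$. For every $v\times v$ matrix $R$,
$$\theta\le\theta|\Gamma-\Gamma'|\le\theta|\Gamma-\Gamma'R|+|R-I|\le\sqrt2\,|F-F'R|.$$
Minimizing over $R$ gives $|(P-P')F|=|(I-P')F|\ge\theta/\sqrt2$. The operator norm of $F$ is at most $\sqrt2$, and $A$ is an isometry. Hence
$$\operatorname{dist}(G_\Gamma,G_{\Gamma'})=|P-P'|\ge\theta/2.$$

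**Information.** The matrix $\Delta=FF^\top-F'F'^\top$ has trace zero, and
$$|\Delta|^2=2\theta^2|\Gamma-\Gamma'|^2+\theta^4|\Gamma\Gamma^\top-\Gamma'\Gamma'^\top|^2\le10\theta^2.$$
For variances $V,V'\ge1$, the inequality $\log t\ge1-1/t$ gives
$$\operatorname{KL}\big(N(0,V),N(0,V')\big)\le\frac{(V-V')^2}{2VV'}\le\frac{(V-V')^2}2.$$
All the models share the same design and mean. Since $\mathbb E(z^\top\Delta z)^2=2|\Delta|^2$, the divergence between two laws of the sample is at most
$$\frac n2\cdot\frac{\mu^2}{4\kappa^2}\cdot2|\Delta|^2\le\frac{5n\mu^2\theta^2}{2\kappa^2}.$$

Choose $\theta^2=\min\{1,\kappa^2\log J/(25n\mu^2)\}$. All pairwise divergences are then at most $0.1\log J$. For $J\ge3$, Fano's inequality shows that every test has maximal error probability at least $0.9-\log2/\log3>1/4$. For $J=2$, Pinsker's inequality gives an error probability above $1/4$ as well.

An estimator with error below $\theta/4$ identifies $\Gamma$. Together with (10), this proves the theorem. ∎

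**The restricted operator norm.** Take $v=1$ and $\kappa=\lfloor s/2\rfloor$, so that $U=\lambda\gamma\gamma^\top$ with $\lambda\ge\mu$. Suppose a symmetric $\hat U$ satisfies $|u^\top(\hat U-U)u|\le\eta$ for all $2s$-sparse unit $u$. Let $\hat\gamma$ maximize $u^\top\hat Uu$ over $s$-sparse unit vectors, and put $\Delta=\hat\gamma\hat\gamma^\top-\gamma\gamma^\top$. This matrix has rank at most two and at most $2s$ nonzero rows, so
$$\tfrac\lambda2|\Delta|^2=-\langle U,\Delta\rangle\le\langle\hat U-U,\Delta\rangle\le\sqrt2\,\eta\,|\Delta|.$$
Theorem 2 therefore forces $\eta\ge c\min\{\mu,s\sqrt{\log(ed/s)/n}\}$ with probability at least $1/4$, in some model. Thus entrywise moments alone do not allow $U$ to be estimated at the rate $\sqrt{s\log d/n}$ in restricted operator norm. With independent coordinates they do, by Theorem 3.

## 7. Proof of Theorem 3

Use the blocks of Section 3, now with $q=\lceil N\rceil$. It suffices to bound $|\hat U-U|$, because Lemma 5 then gives the bound for $\hat G$.

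Lemma 1 gives $|U|^2=\mathbb E[V\langle U,H\rangle]\le C|U|$, so $|U|\le C$. If $n<27q$, the choice $\hat U=0$ therefore works. Assume $n\ge27q$.

Let $\mathcal C_1$ be the set of $s$-sparse vectors. Let $\mathcal C_2$ be the set of matrices of rank at most $v$ supported on some $T\times T$ with $\#T=s$. Both sets are closed.

A difference of two elements of either set involves only a union of two $s$-sets of coordinates. There are at most $(ed/s)^{2s}$ such unions. For each union we use two covering bounds:

- The unit vectors have a $1/2$-net of size at most $5^{2s}$.
- The unit-norm matrices of rank at most $2v$ have a $1/2$-net of size at most $18^{2v(4s+1)}$.

The second follows from [11, Lemma 3.1]: the $n_1\times n_2$ matrices of rank at most $r$ and unit Frobenius norm have an $\eta$-net of size at most $(9/\eta)^{(n_1+n_2+1)r}$.

Hence both sets have norming sets of unit vectors, of size at most $e^{Cq}$. By Lemma 3 and Markov's inequality, a median fit over either set has error at most $C\sigma$, except with probability $e^{-q}\le\delta/2$.

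On the first sample, fit the block averages of $yS$ over $\mathcal C_1$. By Lemma 1 we may take $\sigma=Cm^{-1/2}$. Normalizing gives $\hat\beta$ with $\rho^2\le C/m$.

On the second sample, fit the matrices $Z$ over $\mathcal C_2$ to get $\hat U$. Lemmas 1 and 2 give $\|\langle A,Z-U\rangle\|_2\le Cm^{-1/2}$ whenever $|A|=1$. So, with total probability at least $1-\delta$,
$$|\hat U-U|\le Cm^{-1/2}\le C\sqrt{N/n}.\qquad∎$$

## 8. Proof of Theorem 4

Condition on the working scores. As before, $\varepsilon=\sqrt{q/n}$ and $s\varepsilon\le1$. Put $\zeta=\mathbb E\tilde S$ and $\bar S=\tilde S-\zeta$. Define $\bar H_{jj}=\tilde H_{jj}-\mathbb E\tilde H_{jj}$, and $\bar H_{jl}=\bar S_j\bar S_l$ for $j\ne l$.

**Moments.** For an $s$-sparse unit vector $u$, the argument of Lemma 1 gives
$$\Big\|\sum_{l\ne j}u_l\tilde S_l\Big\|_6\le C+M\sqrt s\,\varepsilon\le C.$$
By independence, $\|e_j^\top\tilde Hu\|_6\le C$. So the moment bounds of Section 5 hold with bounded $\kappa$. It remains to bound the bias term of Lemma 4(b) in each step.

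**Orthogonality.** Consider the three families
$$(\bar S_j)_j,\qquad(\bar S_j-S_j)_j,\qquad(\bar H_{jl}-H_{jl})_{j\le l}.$$
Each member depends only on the coordinates in its index set, and has mean zero in each of them separately. Within a family, different members have different index sets. Each family is therefore orthogonal in $L_2$.

Members of the first family have $L_2$ norm at most $M$. Members of the other two have norm at most $C\sqrt s\,\varepsilon$. Put $w=\mathbb E[V\bar S]$. Bessel's inequality gives
$$|w|\le C,\qquad|\mathbb E[y(\bar S-S)]|\le C\sqrt s\,\varepsilon,\qquad|\mathbb E[V(\bar H-H)]|\le C\sqrt s\,\varepsilon.\tag{11}$$

**The biases.** In Step 1 the bias is $\mathbb E[y(\bar S-S)]+\zeta\,\mathbb Ey$. Its $|\cdot|_{(s)}$ norm is at most $C\sqrt s\,\varepsilon$.

In Step 2 the bias is $B=\mathbb E[V(\bar H-H)]+R$, where
$$R_{jl}=\zeta_jw_l+\zeta_lw_j+\zeta_j\zeta_l\,\mathbb EV\quad(j\ne l),\qquad R_{jj}=\mathbb E\tilde H_{jj}\;\mathbb EV.$$
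Every entry of $R$ is at most $C\varepsilon$ in absolute value. By (11), any $s^2$ entries of $B$ have Euclidean norm at most $Cs\varepsilon$.

In Step 3 the bias is $BQ$. By (11) and the formula for $R$, every $s\times s$ submatrix of $B$ has Frobenius norm at most $C(\sqrt s\,\varepsilon+s\varepsilon^2)\le C\sqrt s\,\varepsilon$. Since $Q$ has orthonormal columns and at most $s$ nonzero rows, $|BQ|_{(s)}\le C\sqrt s\,\varepsilon$.

Each bias is at most a constant times the error already allowed in that step of Section 5. That proof therefore applies and gives (8) with $\kappa$ replaced by 1. Lemma 5 finishes the proof. ∎
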